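\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Lower Central Series Quotients and Complete Intersections]{On the Lower Central Series Quotients of Graded Algebras with Complete Intersection Abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of the free algebra on $n$ generators by homogeneous relations whose abelianizations define a complete intersection $X$. We prove that $B_2(A)=[A,A]/[A,[A,A]]$ is isomorphic to the space of odd K\"ahler forms on $X$ modulo exact forms whenever the singular locus has codimension at least $2\lfloor n/2\rfloor-2$ in $X$. Balagovi\'c and Balasubramanian proved this for one generic relation and $n=2,3$, and their conjecture for $n=4$ follows. The formula holds for up to three generic relations for every $n$, and fails for four generic quadrics in four variables. We also determine $B_3(A)$ for one generic relation and every $n$.
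\end{abstract}

\maketitle

\section{Introduction}

The commutator makes an associative algebra $A$ into a Lie algebra, with lower central series
$$L_1(A)=A,\qquad L_{i+1}(A)=[A,L_i(A)].$$
Put $B_i(A)=L_i(A)/L_{i+1}(A)$, and let $M_i(A)$ be the two-sided ideal generated by $L_i(A)$. We ask when $B_2(A)$ can be read off from the abelianization $A_{ab}=A/M_2(A)$.

For the free algebra $A_n=\C\langle x_1,\dots,x_n\rangle$, Feigin and Shoikhet \cite{FS} identified $A_n/M_3(A_n)$ with the even differential forms on $\C^n$, and $B_2(A_n)$ with the exact even forms. The latter are the same as odd forms modulo exact ones. Etingof, in the appendix to \cite{DKM}, extended this to a class of algebras with smooth abelianization. The space $B_3(A_n)$ was found by Arbesfeld and Jordan \cite{AJ}.

Homogeneous relations of degree greater than one make the abelianization singular. Balagovi\'c and Balasubramanian \cite{BB} proved that nevertheless $B_2(A_n/\langle P\rangle)\cong\Omega^1_X/\bd\Omega^0_X$, where $X=\Spec A_{ab}$, when $n=2,3$ and $P$ is generic. They also conjectured the answer for $n=4$. For $n=2$, Kendrick and Lonergan \cite{KL} replaced genericity by the condition that the abelianization of $P$ is square-free, and allowed weighted gradings. These are the closest results we know. Related work includes the case of the relations $x_i^{m_i}=0$ in \cite{DKM}, the computation of $M_2/M_3$ for $A_2/\langle P\rangle$ in \cite{CFZ}, and finiteness theorems in \cite{CFZ,JO}.

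Give $x_1,\dots,x_n$ arbitrary positive integer degrees, with $n\ge2$. Let $P_1,\dots,P_r\in A_n$ be homogeneous of positive degree, with abelianizations $f_1,\dots,f_r$. Put $A=A_n/\langle P_1,\dots,P_r\rangle$, and let $\Omega^q_X$ be the module of K\"ahler $q$-forms on the scheme $X=\Spec A_{ab}$. Let $s$ be the codimension in $X$ of its non-smooth locus. Thus $s=0$ if $X$ is not generically reduced, and $s=\infty$ if $X$ is smooth. We prove the following.

\begin{theorem}\label{main}
If $f_1,\dots,f_r$ is a regular sequence and $s\ge 2\lfloor n/2\rfloor-2$, then there are isomorphisms of graded vector spaces
$$B_2(A)\cong\Omega_X^{\od}/\bd\Omega_X^{\ev},\qquad A/M_3(A)\cong\Omega_X^{\ev},$$
and $L_2(A)\cap M_3(A)=L_3(A)$.
\end{theorem}

No genericity is assumed. For one relation and $n=2,3$, the hypothesis says only that $f_1\neq0$, so the theorem contains those of \cite{BB} and \cite{KL}. For arbitrary $n$ it covers every hypersurface whose singular locus has dimension at most one. It gives a closed formula for the Hilbert--Poincar\'e series in the case of an isolated hypersurface singularity, and proves the conjecture of \cite{BB} (Corollaries \ref{series} and \ref{conj}).

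For generic relations we can say more. Here \emph{generic} means lying in a suitable nonempty Zariski open set.

\begin{theorem}\label{generic}
Let all $x_k$ have degree $1$, and let $P_1,\dots,P_r$ be generic of given degrees $d_i\ge2$, with $r\le n$.
\begin{enumerate}
\item If $r\le3$, then $B_2(A)\cong\Omega_X^{\od}/\bd\Omega_X^{\ev}$ as graded vector spaces. This is false for four generic quadratic relations in four variables.
\item If $r=1$, then, as graded vector spaces,
$$B_3(A)\cong\bigoplus_{j\ge1}\ker\bigl(\Omega^1_X\otimes_{A_{ab}}\Omega^{2j}_X\xrightarrow{\ \wedge\ }\Omega_X^{2j+1}\bigr).$$
\end{enumerate}
\end{theorem}

The lower central series for two generators and a generic relation is studied in \cite[Section 11]{AE}, and we claim no priority for the case $n=2$ of (2).

The bound on $s$ in Theorem \ref{main} cannot be lowered for any $n\ge4$. If it is lowered by one, the description of $A/M_3(A)$ fails, and for $n=4,5$ so does the description of $B_2(A)$. If it is lowered by two, the description of $B_2(A)$ fails for every $n\ge4$, already for one relation.

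The proof takes place inside the algebra of forms on $\C^n$. There $P_i$ becomes $f_i$ plus forms of higher degree. The hypothesis on $s$ forces the relevant syzygies among the $f_i$ and $\bd f_i$ to be trivial, so that these higher terms create no new leading terms. The Poincar\'e lemma on the cone $X$ then determines $B_2(A)$.

Section 2 collects notation and the results we quote. Sections 3 and 4 describe $A/M_3(A)$ and $B_2(A)$. Section 5 shows what is gained when the first cyclic homology of $A$ vanishes, and Section 6 describes $B_3(A)$. Section 7 deduces the two theorems, computes the series, and gives the counterexamples. The Appendix compares our formulas with the computer data in \cite{BB}.

\section{Preliminaries}

All algebras are unital and defined over $\C$. We abbreviate $L_i=L_i(A_n)$, $M_i=M_i(A_n)$, $I=\langle P_1,\dots,P_r\rangle$, $S=\C[x_1,\dots,x_n]$ and $R=A_{ab}=S/(f_1,\dots,f_r)$. The identity $[ab,c]=[a,bc]+[b,ca]$ shows that
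\begin{equation}\label{gens}
[A_n,K]=\sum_k[x_k,K]\quad\text{for every two-sided ideal }K\subset A_n.
\end{equation}

Let $\Omega=\bigoplus_q\Omega^q$ be the algebra of polynomial forms on $\C^n$. We write the wedge product as juxtaposition, and put $\Omega^{\ge q}=\bigoplus_{m\ge q}\Omega^m$. The \emph{lowest component} of a form is its nonzero component in $\Omega^m$ with $m$ least. From now on the word \emph{degree} refers to the other grading, in which $\deg\bd x_k=\deg x_k$. The part of degree $l$ of a graded space $W$ is $W[l]$, and $h_W(t)=\sum_l\dim W[l]\,t^l$.

The Fedosov product on $\Omega^{\ev}$ is $a*b=ab+\frac12\bd a\,\bd b$. It is associative, and
\begin{equation}\label{fed}
a*b+b*a=2ab,\qquad a*b-b*a=\bd a\,\bd b.
\end{equation}
Let $\varphi:A_n\to(\Omega^{\ev},*)$ be the homomorphism with $\varphi(x_k)=x_k$. It preserves degrees, and the component of $\varphi(a)$ in $\Omega^0$ is the abelianization $\bar a$ of $a$. We use two known results, both also proved in \cite{AE}.

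\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \cite{FS} The map $\varphi$ is surjective with kernel $M_3$. It induces an isomorphism $L_2/L_3\to\bd\Omega^{\od}$.
\item \cite{BJ} One has $[A_n,M_3]=L_4$.
\end{enumerate}
\end{theorem}

\begin{definition}
Put $p_i=\varphi(P_i)\in f_i+\Omega^{\ge2}$, and
$$J=\sum_i(p_i\Omega+\bd p_i\,\Omega),\qquad J_0=\sum_i(f_i\Omega+\bd f_i\,\Omega).$$
\end{definition}

Both are $\bd$-stable ideals for the wedge product. We have $J=J^{\ev}\oplus J^{\od}$ and $J_0=\bigoplus_qJ_0^q$, where $J_0^q=J_0\cap\Omega^q$. Moreover $\Omega^q_X=\Omega^q/J_0^q$. The quotient $\Omega/J$ plays the role of the algebra $R(A)$ in Etingof's appendix to \cite{DKM}.

\begin{lemma}\label{image}
We have $\varphi(I)=J^{\ev}$ and $\varphi([A_n,I])=\bd J^{\od}$.
\end{lemma}

\begin{proof}
Since $J$ is $\bd$-stable, $J^{\ev}$ is an ideal for $*$, so it contains $\varphi(I)$. Conversely, by \eqref{fed} the space $\varphi(I)$ is stable under wedge product with even forms, and contains all $p_i$ and $\bd p_i\,\bd x_k$. So it contains $J^{\ev}$.

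By \eqref{gens}, $\varphi([A_n,I])=\bd\bigl(\sum_k\bd x_k\,J^{\ev}\bigr)$. The space in parentheses lies in $J^{\od}$ and contains each $p_i\Omega^{\od}$. As $\bd(\bd p_i\,a)=-\bd(p_i\,\bd a)$, its image under $\bd$ is all of $\bd J^{\od}$.
\end{proof}

Let $\iota_k$ denote contraction with $\partial_k=\partial/\partial x_k$, and put $\iota_E=\sum_k\deg(x_k)\,x_k\iota_k$.

\begin{lemma}\label{poincare}
Every closed form in $J_0$ lies in $\bd J_0$. The complexes $(\Omega_X,\bd)$ and $(\Omega_X,\iota_E)$ are exact in every positive degree.
\end{lemma}

\begin{proof}
The derivation $\iota_E$ preserves $J_0$, because $\iota_E\bd f_i=\deg(f_i)f_i$. The operator $\bd\iota_E+\iota_E\bd$ is multiplication by $l$ in degree $l$, and $J_0[0]=0$.
\end{proof}

The next lemma is classical. The complex in its proof was studied by Lebelt and others; see \cite{MV} for an account.

\begin{lemma}\label{syz}
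Suppose that $f_1,\dots,f_r$ is a regular sequence.
\begin{enumerate}
\item Let $q\le s$, and suppose $\sum_i(f_i\alpha_i+\bd f_i\,\beta_i)=0$ with $\alpha_i\in\Omega^q$, $\beta_i\in\Omega^{q-1}$. Then there are $a_{ij}=-a_{ji}\in\Omega^q$, $b_{ij}\in\Omega^{q-1}$ and $c_{ij}=c_{ji}\in\Omega^{q-2}$ such that
\begin{equation}\label{trivial}
\alpha_j=\sum_i(f_ia_{ij}-\bd f_i\,b_{ij}),\qquad \beta_i=\sum_j(f_jb_{ij}+\bd f_j\,c_{ij}).
\end{equation}
\item If $q<s$, an element of $\Omega^q_X$ which vanishes on the smooth locus of $X$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a vector space with basis $u_1,\dots,u_r$, and let $q\le s$. Consider the complex of free $R$-modules
\begin{equation}\label{complex}
0\to C_q\to\dots\to C_0,\qquad C_k=\mathrm{Sym}^kU\otimes(R\otimes_S\Omega^{q-k}),
\end{equation}
with differential $\sum_i\partial/\partial u_i\otimes(\bd f_i\wedge\cdot\,)$. Its zeroth homology is $\Omega^q_X$. We claim that it has no higher homology.

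At a smooth prime $\mathfrak p$ the $\bd f_i$ are part of a basis of $R_{\mathfrak p}\otimes_S\Omega^1$. The localized complex is then a direct sum of homogeneous pieces of the de Rham complex of $R_{\mathfrak p}[u_1,\dots,u_r]$ over $R_{\mathfrak p}$, so its higher homology vanishes. Suppose now that $\mathfrak p$ is minimal in the support of the higher homology. Then $\mathfrak p$ is not smooth, and since $R$ is Cohen--Macaulay, $\operatorname{depth}R_{\mathfrak p}\ge s\ge q$. The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{E} says that over a Noetherian local ring of depth at least $q$, a complex of finite free modules of length $q$ whose higher homology has finite length has no higher homology. This contradiction proves the claim.

In (1), $\sum_iu_i\otimes\beta_i$ is a cycle in $C_1$. So it is the boundary of some $\frac12\sum u_iu_j\otimes c_{ij}$ with $c_{ij}=c_{ji}$, which gives the formula for $\beta_i$. Substituting it yields $\sum_jf_j(\alpha_j+\sum_i\bd f_i\,b_{ij})=0$. The formula for $\alpha_j$ follows, because the $f_j$ form a regular sequence on the free $S$-module $\Omega^q$.

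In (2), $\Omega^q_X$ has projective dimension at most $q$. By the Auslander--Buchsbaum formula its depth at any non-smooth prime is at least $s-q>0$. Hence all its associated primes are smooth.
\end{proof}

\section{Description of $A/M_3(A)$}

For a subspace $W\subset\Omega$, let $\ini_qW$ be the projection of $W\cap\Omega^{\ge q}$ to $\Omega^q$. Every $\eta=\sum(f_i\alpha_i+\bd f_i\,\beta_i)\in J_0^q$, with $\alpha_i\in\Omega^q$ and $\beta_i\in\Omega^{q-1}$, has a \emph{lift}
$$\sum_i(p_i\alpha_i+\bd p_i\,\beta_i)\in J\cap(\eta+\Omega^{\ge q+2})$$
of the same parity. Thus $J_0^q\subset\ini_qJ$.

\begin{proposition}\label{initial}
If $f_1,\dots,f_r$ is a regular sequence and $q\le s+2$, then $\ini_qJ=J_0^q$.
\end{proposition}

\begin{proof}
Let $\eta\in J\cap\Omega^{\ge q}$. We may assume that $\eta$ has the parity of $q$. Write
$$\eta=\sum_i(p_i\alpha_i+\bd p_i\,\beta_i),\qquad\alpha_i\in\Omega^{\ge m},\quad\beta_i\in\Omega^{\ge m-1},$$
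where $m\ge0$ and the $\alpha_i$ have the parity of $q$, and the $\beta_i$ have the opposite parity. Choose the expression with $m\le q$ as large as possible. If $m=q$, the component of $\eta$ in $\Omega^q$ lies in $J_0^q$, as required.

Otherwise $m\le q-2\le s$. The component of $\eta$ in $\Omega^m$ is zero, so the components of $\alpha_i$ in $\Omega^m$ and of $\beta_i$ in $\Omega^{m-1}$ have the form \eqref{trivial}. With the same $a_{ij},b_{ij},c_{ij}$, put
$$\alpha'_j=\sum_i(p_ia_{ij}-\bd p_i\,b_{ij}),\qquad\beta'_i=\sum_j(p_jb_{ij}+\bd p_j\,c_{ij}).$$
Since the $p_i$ are even and the $\bd p_i$ are odd, $\sum_i(p_i\alpha'_i+\bd p_i\,\beta'_i)=0$. Replacing $\alpha_i,\beta_i$ by $\alpha_i-\alpha_i',\beta_i-\beta_i'$ therefore leaves $\eta$ unchanged and increases $m$ by $2$. This contradicts the choice of $m$.
\end{proof}

\begin{corollary}\label{M3}
As graded vector spaces, $A/M_3(A)\cong\bigoplus_{q\ \ev}\Omega^q/\ini_qJ$. Under the hypotheses of Theorem \ref{main}, this is $\Omega_X^{\ev}$.
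\end{corollary}

\begin{proof}
By Theorem \ref{known}(1) and Lemma \ref{image}, $A/M_3(A)\cong\Omega^{\ev}/J^{\ev}$. The direct sum is the associated graded space for the filtration induced by the $\Omega^{\ge q}$. Under the hypotheses of Theorem \ref{main}, every even $q\le n$ satisfies $q\le s+2$.
\end{proof}

\section{Description of $B_2(A)$}

Put $N=\varphi(I\cap L_2)$. As in \cite[Lemma 2.4]{BB}, $B_2(A)=L_2/(L_3+I\cap L_2)$. Theorem \ref{known}(1) and Lemma \ref{image} give
\begin{equation}\label{sandwich}
B_2(A)\cong\bd\Omega^{\od}/N,\qquad\bd J^{\od}\subset N\subset J\cap\bd\Omega^{\od}.
\end{equation}
For $n=2$, the upper bound on $N$ is the one used in \cite{KL}.

Let $G^j\subset B_2(A)$ be the image of $[A,M_2(A)^{j-1}]$ for $j\ge1$, so that $G^1=B_2(A)$.

\begin{lemma}\label{theta}
For arbitrary homogeneous relations, $G^j=0$ when $2j>n$, and the formula
$$\theta_j(\bar a_0\,\bd\bar a_1\cdots\bd\bar a_{2j-1})=\bigl[a_0,\,a_1[a_2,a_3]\cdots[a_{2j-2},a_{2j-1}]\bigr]$$
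defines a graded surjection $\theta_j:\Omega_X^{2j-1}/\bd\Omega_X^{2j-2}\to G^j/G^{j+1}$. Its kernel is isomorphic to $\ini_{2j}N/\bd J_0^{2j-1}$.
\end{lemma}

\begin{proof}
The space $\varphi(M_2^{j-1})$ lies in $\Omega^{\ge2j-2}$ and contains $a\,\bd x_{k_1}\cdots\bd x_{k_{2j-2}}$ for every even $a$. So it consists of all even forms in $\Omega^{\ge2j-2}$. By \eqref{gens}, $\varphi([A_n,M_2^{j-1}])=\bigoplus_{i\ge j}\bd\Omega^{2i-1}$. Hence $G^j=0$ for $2j>n$, and
$$G^j/G^{j+1}\cong\bd\Omega^{2j-1}/\ini_{2j}N.$$
On the other hand, by the Poincar\'e lemma on $\C^n$, the map $\bd$ induces
$$\Omega_X^{2j-1}/\bd\Omega_X^{2j-2}\cong\bd\Omega^{2j-1}/\bd J_0^{2j-1}.$$
Taking lifts and using $\bd J^{\od}\subset N$, we get $\bd J_0^{2j-1}\subset\ini_{2j}N$. Let $\theta_j$ be the resulting quotient map. It is given by the stated formula, because $\varphi$ sends the bracket there into $\bd\bar a_0\cdots\bd\bar a_{2j-1}+\Omega^{\ge2j+2}$.
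\end{proof}

In particular, $B_2(A)\cong\Omega_X^{\od}/\bd\Omega_X^{\ev}$ as graded spaces if and only if all the $\theta_j$ are injective.

\begin{theorem}\label{B2}
If $f_1,\dots,f_r$ is a regular sequence, then $\theta_j$ is an isomorphism for $2j\le s+2$. In particular, $\theta_1$ is an isomorphism for every regular sequence.
\end{theorem}

\begin{proof}
An element of $\ini_{2j}(J\cap\bd\Omega^{\od})$ is closed, and it lies in $J_0^{2j}$ by Proposition \ref{initial}. By Lemma \ref{poincare} it lies in $\bd J_0^{2j-1}$. Together with \eqref{sandwich} this gives
\begin{equation}\label{equal}
\bd J_0^{2j-1}\subset\ini_{2j}N\subset\ini_{2j}(J\cap\bd\Omega^{\od})\subset\bd J_0^{2j-1},
\end{equation}
so these spaces coincide.
\end{proof}

\begin{corollary}
If $f_1,\dots,f_r$ is a regular sequence of any length and $X$ is smooth outside the origin, then $B_2(A)[l]\cong(\Omega_X^{\od}/\bd\Omega_X^{\ev})[l]$ for all large $l$.
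\end{corollary}

\begin{proof}
Here $s\ge\dim X$. If $2j>s+2$, then $\Omega_X^{2j-1}$ is supported at the origin, so it is finite dimensional.
\end{proof}

\section{A Connection to Cyclic Homology}

Put $H=(I\cap L_2)/[A_n,I]$. This is the cyclic homology group $HC_1(A)$, whose relevance to $B_2(A)$ is explained in the appendix to \cite{DKM}. We use only the definition. Theorem \ref{B2} required no information on $H$. When $H$ vanishes, its range improves by one.

\begin{proposition}\label{plusone}
If $f_1,\dots,f_r$ is a regular sequence and $H[l]=0$, then $\theta_j$ is an isomorphism in degree $l$ for $2j\le s+3$.
\end{proposition}

\begin{proof}
We work in degree $l$, where $N=\bd J^{\od}$ by Lemma \ref{image}. Let $\eta\in J^{\od}$ satisfy $\bd\eta\in\Omega^{\ge2j}$. Suppose that its lowest component $\eta_m\in\Omega^m$ has $m<2j-1$. Then $\eta_m$ is closed, and it lies in $J_0$ by Proposition \ref{initial}. By Lemma \ref{poincare}, $\eta_m=\bd\zeta_0$ with $\zeta_0\in J_0^{m-1}$. If $\zeta$ is a lift of $\zeta_0$, replacing $\eta$ by $\eta-\bd\zeta$ increases $m$ and does not change $\bd\eta$.

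So we may assume $\eta\in\Omega^{\ge2j-1}$. Since $2j-1\le s+2$, the component of $\eta$ in $\Omega^{2j-1}$ lies in $J_0$. Thus $\ini_{2j}N=\bd J_0^{2j-1}$ in degree $l$.
\end{proof}

The following statement belongs to the theory of noncommutative complete intersections of Etingof and Ginzburg \cite{EG}, from which we take the idea of using non-overlapping monomials. We give a direct proof.

\begin{lemma}\label{HC}
Let all $x_k$ have degree $1$. Fix $r<n$, degrees $d_1,\dots,d_r\ge2$, and $l$. Then $H[l]=0$ for generic $P_1,\dots,P_r$ of these degrees.
\end{lemma}

\begin{proof}
Consider the maps
$$\bigoplus_{i,j}A_n\otimes A_n\xrightarrow{\ \rho\ }\bigoplus_iA_ne_i\xrightarrow{\ \sigma\ }A_n/L_2.$$
Here $\sigma(ae_i)=P_ia$, and $\rho(b\otimes c)=bP_jc\,e_i-cP_ib\,e_j$ on the summand $(i,j)$. Shift the gradings so that both maps preserve degrees. We have $\sigma\rho=0$, because
$$P_ibP_jc-P_jcP_ib=[P_ib,P_jc]\in[A_n,I].$$
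Every element of $I$ is congruent modulo $[A_n,I]$ to some $\sum P_ia_i$. So exactness in degree $l$ implies $H[l]=0$. In degree $l$ the three spaces are finite dimensional and independent of the $P_i$. Exactness is therefore an open condition, and one example suffices.

Take $P_i=x_1^{d_i-1}x_{i+1}$. The cyclic words form a basis of $A_n/L_2$, so $\ker\sigma$ is spanned by the differences $ae_i-a'e_j$, where $a,a'$ are words and $P_ja'$ is a rotation of $P_ia$. Write $P_ia$ around a circle, and mark the two corresponding occurrences of $P_i$ and $P_j$. If they share a position, both end at the first letter other than $x_1$ from that position on. Then they coincide, and the difference is zero. If they are disjoint, then $a=bP_jc$ and $a'=cP_ib$ for some words $b,c$, and the difference is $\rho(b\otimes c)$.
\end{proof}

\section{Description of $B_3(A)$}

In this section all $x_k$ have degree $1$ and there is one relation $P$, of degree $d\ge2$. We write $f=\bar P$ and $p=\varphi(P)$. We assume that $f$ has an \emph{isolated singularity}, meaning that the $\partial_kf$ have no common zero except the origin. Then $s=n-1$, so Proposition \ref{initial} holds for all $q$ and Theorem \ref{B2} for all $j$. Put $h_q=h_{\Omega^q_X}(t)$ and
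$$\Sigma^q=\ker(\Omega^1_X\otimes_R\Omega^q_X\to\Omega_X^{q+1}).$$

\begin{lemma}\label{ann}
We have
\begin{equation}\label{hq}
h_q=\frac{1-t^d}{(1-t)^n}\sum_{k=0}^q(-1)^k\binom n{q-k}t^{q-k+kd}\quad(q<n),\qquad h_n=\Bigl(\frac{t-t^d}{1-t}\Bigr)^n.
\end{equation}
The submodule of $\Omega^q_X$ killed by all $\partial_kf$ is zero for $q\le n-2$, and has series $h_n$ for $q=n-1,n$. In particular, it vanishes in degrees greater than $n(d-1)$.
\end{lemma}

\begin{proof}
For $q<n$ use the resolution \eqref{complex}, with $\deg u_1=d$. The module $\Omega^n_X$ is $S/(\partial_1f,\dots,\partial_nf)$ shifted by $n$, and the $\partial_kf$ form a regular sequence. This proves \eqref{hq} and the case $q=n$. The case $q\le n-2$ follows from Lemma \ref{syz}(2).

If $a\in\Omega_X^{n-1}$ is killed by all $\partial_kf$, then so is $\iota_Ea\in\Omega_X^{n-2}$, whence $\iota_Ea=0$. By Lemma \ref{poincare}, the kernel of $\iota_E$ on $\Omega_X^{n-1}$ is $\iota_E\Omega^n_X\cong\Omega^n_X$, and this module is killed by all $\partial_kf$.
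\end{proof}

Let $V$ be the span of the $x_k$, and define $\delta:\Omega^{q+1}\to V\otimes\Omega^q$ by $\delta\alpha=\sum_kx_k\otimes\iota_k\alpha$. Put
$$T=L_2/(L_4+[A_n,I]),\qquad K=I+M_3.$$
By Theorem \ref{known}(2), $T=L_2/[A_n,K]$. A similar use of that theorem, to bound $\dim B_i$, appears in \cite{CFZ}.

\begin{lemma}\label{Tpres}
We have $T\cong(V\otimes\Omega^{\ev})/(V\otimes J^{\ev}+\delta\bd\Omega^{\ev})$.
\end{lemma}

\begin{proof}
Identify $V\otimes A_n$ with the span of the nonempty words, and let $\tau$ move the first letter of a word to the end. The bracket $V\otimes A_n\to L_2$ is then $1-\tau$. Its kernel is the image of the cyclic gradient $\nabla:A_n\to V\otimes A_n$, which is $1+\tau+\dots+\tau^{l-1}$ in degree $l$ (cf.\ \cite{V}). By \eqref{gens} the bracket is surjective and maps $V\otimes K$ onto $[A_n,K]$. Since $A_n/K\cong\Omega^{\ev}/J^{\ev}$, it remains to prove that $(1\otimes\varphi)\nabla=\delta\bd\varphi$.

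Both sides commute with linear substitutions of variables. So it is enough to evaluate them on the word $w=x_1\cdots x_l\in A_l$. Put $u=\varphi(x_2\cdots x_l)$. Then $\bd\varphi(w)=\bd x_1\,u+x_1\bd u$, so $\iota_1\bd\varphi(w)=u$. Thus the coefficients of $x_1$ on the two sides agree. Both sides are unchanged when $w$ is rotated, because $\bd\varphi(L_2)=0$. Hence the other coefficients agree too.
\end{proof}

\begin{lemma}\label{Tgr}
As graded vector spaces, $T\cong\bigoplus_{q\ \ev}\bigl(\Omega_X^{q+1}/\bd\Omega^q_X\oplus\Sigma^q\bigr)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $T\cong\bigoplus_{q\ \ev}T^q$, where $T^q=(V\otimes\Omega^q)/(V\otimes J_0^q+\delta\bd\Omega^q)$.}

Filter the presentation of Lemma \ref{Tpres} by the spaces $V\otimes\Omega^{\ge q}$. Taking lifts shows that the $q$-th graded piece is a quotient of $T^q$. Now let $q\le n$ be even, and suppose that
$$\eta=u+\delta\bd w\in V\otimes\Omega^{\ge q},\qquad u\in V\otimes J^{\ev},\quad w\in\Omega^{\ev}.$$
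We must show that the component of $\eta$ in $V\otimes\Omega^q$ vanishes in $T^q$. If $w\in\Omega^{\ge q}$, this follows from Proposition \ref{initial}.

Otherwise the lowest component $w_m\in\Omega^m$ of $w$ has $m\le n-2$. Proposition \ref{initial}, applied to $u$, gives $\iota_k\bd w_m\in J_0$ for all $k$. Hence $(m+1)\bd w_m=\sum_k\bd x_k\,\iota_k\bd w_m\in J_0$. By Lemma \ref{poincare} and the equality $\bd J_0=\bd(f\Omega)$, we have $\bd w_m=\bd(fa)$ for some $a\in\Omega^m$. Modulo $J_0$ we have $\iota_k\bd(fa)\equiv(\partial_kf)a$, so $a\in J_0$ by Lemma \ref{ann}.

Let $a'$ be a lift of $a$, and put $w'=pa'$. Then $w'$ and $\bd w'$ lie in the product ideal $J\cdot J$, so $\iota_k\bd w'\in J$. Replace $u$ by $u+\delta\bd w'$, and $w$ by $w-w'-(w_m-fa)$. This preserves $\eta$ and increases $m$. After finitely many such steps $w\in\Omega^{\ge q}$.

\textbf{Step 2: $T^q\cong\Omega_X^{q+1}/\bd\Omega^q_X\oplus\Sigma^q$.}

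Identify $V\otimes\Omega^q_X$ with $\Omega^1\otimes_S\Omega^q_X$ by $x_k\mapsto\bd x_k$. If $\mu$ denotes the wedge product, then $\mu\delta=q+1$. As $\delta$ is $S$-linear, it induces a map
$$\Omega_X^{q+1}/\bd\Omega^q_X=\Omega^{q+1}/(f\Omega^{q+1}+\bd\Omega^q)\to T^q,$$
with left inverse $\mu/(q+1)$. Its cokernel is $(\Omega^1\otimes_S\Omega^q_X)/\delta\Omega^{q+1}$. In $\Omega^1\otimes_S\Omega^q_X$ we have $\delta(\bd f\,a)=\bd f\otimes a$. So this is also the cokernel of the induced map $\delta:\Omega_X^{q+1}\to\Omega^1_X\otimes_R\Omega^q_X$, which is isomorphic to $\ker\mu=\Sigma^q$.
\end{proof}

\begin{lemma}\label{high}
If $l>d+n(d-1)$, then $(I\cap L_2)[l]\subset L_4+[A_n,I]$.
\end{lemma}

\begin{proof}
Modulo $[A_n,I]$, an element of $(I\cap L_2)[l]$ has the form $Pa\in L_2$, with $\deg a>n(d-1)$. Put $\alpha=\varphi(a)$. Since $p*\alpha$ is closed, so is $p\alpha$. Applying $\iota_k$ to $\bd(p\alpha)=0$ gives
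$$(\iota_k\bd p)\alpha+(\iota_kp)\bd\alpha\in J\quad\text{for all }k.$$
This condition is preserved when an element of $J^{\ev}$ is added to $\alpha$. If $\alpha_m$ is the lowest component of $\alpha$, Proposition \ref{initial} gives $(\partial_kf)\alpha_m\in J_0$. By Lemma \ref{ann}, $\alpha_m\in J_0$. Subtracting a lift of $\alpha_m$ and repeating, we find $\alpha\in J$, that is, $a\in K$.

Since both $P$ and $a$ lie in $K$, each $\tau^k(Pa)$ with $0\le k<l$ lies in $VK$. Thus $(1-\tau)\tau^k(Pa)\in[A_n,K]$, and all the $\tau^k(Pa)$ are congruent modulo $[A_n,K]$. Their sum is zero because $Pa\in L_2$. Hence $Pa\in[A_n,K]=L_4+[A_n,I]$.
\end{proof}

\begin{theorem}\label{B3}
If $f$ has an isolated singularity, then $\dim B_3(A)[l]\le\sum_{j\ge1}\dim\Sigma^{2j}[l]$. Equality holds if $l>d+n(d-1)$ or $H[l]=0$.
\end{theorem}

\begin{proof}
The space $L_2(A)/L_4(A)=L_2/(L_4+I\cap L_2)$ is a quotient of $T$. The two agree in degree $l$ if $H[l]=0$, and by Lemma \ref{high} also if $l>d+n(d-1)$. Now use Lemma \ref{Tgr}, note that $\Sigma^0=0$, and subtract $\dim B_2(A)[l]$, which is given by Theorem \ref{B2}.
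\end{proof}

\section{Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
Every $j$ with $2j\le n$ satisfies $2j\le s+2$. The two isomorphisms therefore follow from Theorem \ref{B2} and Corollary \ref{M3}. By \eqref{equal}, the nested spaces $N\subset J\cap\bd\Omega^{\od}$ have the same $\ini_{2j}$ for all $j$, so they are equal. This means that the map
$$B_2(A)=\bd\Omega^{\od}/N\to\Omega^{\ev}/J^{\ev}=A/M_3(A)$$
is injective, which is the last assertion.
\end{proof}

The isomorphism for $B_2(A)$ is canonical on the quotients $G^j/G^{j+1}$. For $n=2,3$ we have $G^2=0$, and it is simply $[a,b]\mapsto\bar a\,\bd\bar b$.

\begin{proof}[Proof of Theorem \ref{generic}]
By Bertini's theorem, generic $f_i$ form a regular sequence with $s=n-r$, and $f_1$ has an isolated singularity. Part (2) follows from Theorem \ref{B3}, with Lemma \ref{HC} applied to the finitely many $l\le d_1+n(d_1-1)$.

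For $r\le3$, Theorem \ref{B2} shows that $\theta_j$ is injective, except possibly when $r=3$ and $2j=n$. In that case $r<n$, and the source of $\theta_j$ is isomorphic to $\Omega^n_X$ by Lemma \ref{poincare}. This is a quotient of $\Omega^n/\bd f_1\Omega^{n-1}$, so it vanishes in degrees above $n(d_1-1)$. In the finitely many other degrees, Lemma \ref{HC} and Proposition \ref{plusone} apply.

Finally let $n=r=4$ and all $d_i=2$. Then $p_i=f_i+\omega_i$, where the quadrics $f_i$ and the constant $2$-forms $\omega_i$ are independent parameters. Consider quadruples $(\alpha_i)$ in $\Omega^1[2]$ satisfying $\bd(\sum f_i\alpha_i)=0$. Since $\dim\Omega^1[2]=16$ and $\dim(\bd\Omega^1)[4]=80-35=45$, they form a space of dimension at least $64-45=19$.

Those with all $\alpha_i$ closed are given by $\alpha_i=\bd g_i$, for quadrics $g_i$ such that $\sum g_i\,\bd f_i=\bd Q$ for some quartic $Q$. When $f_i=x_i^2$, this requires $x_i\mid\partial_iQ$ for all $i$. Then $Q$ is a quadratic form in the $x_i^2$, and it determines the $g_i$, so these solutions form a space of dimension $10$. For generic $f_i$ the dimension is therefore at most $10$, and there is a solution with some $\bd\alpha_i\neq0$.

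For such a solution, and $(\omega_i)$ outside a hyperplane, the element
$$\bd\Bigl(\sum_ip_i\alpha_i\Bigr)=\sum_i\omega_i\,\bd\alpha_i\in N$$
is a nonzero constant $4$-form. It is not in $J_0$, all of whose elements vanish at the origin. So $\theta_2$ is not injective. The parameters for which such $\alpha_i$ exist form a dense constructible set, which contains a nonempty open set.
\end{proof}

\begin{corollary}\label{series}
Let all $x_k$ have degree $1$. If $P$ is homogeneous of degree $d\ge2$ and $\bar P$ has an isolated singularity, then $A=A_n/\langle P\rangle$ satisfies
$$h_{B_2(A)}(t)=\sum_{j=1}^{\lfloor n/2\rfloor}\Bigl(1-\frac1{(1-t)^n}\sum_{i=0}^{2j-1}\binom ni(-t)^i\bigl(1-t^{(2j-i)d}\bigr)\Bigr).$$
If $P$ is generic, then with $h_q$ as in \eqref{hq} and $h_{n+1}=0$,
$$h_{B_3(A)}(t)=t^dh_n+\sum_{j=1}^{\lfloor n/2\rfloor}\bigl((nt-t^d)h_{2j}-h_{2j+1}\bigr).$$
\end{corollary}

\begin{proof}
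By Lemma \ref{poincare}, the series of $\Omega_X^{2j-1}/\bd\Omega_X^{2j-2}$ is $1-\sum_{q=0}^{2j-1}(-1)^qh_q$. Insert \eqref{hq} and sum over $k$ with $i=q-k$ fixed. This gives the first formula.

The module $\Omega^1_X\otimes_R\Omega^q_X$ is the cokernel of the map $\Omega^q_X\to V\otimes\Omega^q_X$, $a\mapsto\sum_kx_k\otimes(\partial_kf)a$, which has degree $d$. By Lemma \ref{ann} its series is $(nt-t^d)h_q$, plus $t^dh_n$ if $q\in\{n-1,n\}$. Exactly one of these two values of $q$ is even. Subtracting $h_{q+1}$ gives the series of $\Sigma^q$, and the second formula follows.
\end{proof}

The next statement contains \cite[Conjecture 6.4]{BB} and the formula conjectured after it.

\begin{corollary}\label{conj}
Let $n=4$, let all $x_k$ have degree $1$, and let $P$ be homogeneous of degree $d\ge2$, with $\bar P$ having an isolated singularity. The map $B_2(A)\to\Omega^1_X/\bd\Omega^0_X$, $[a,b]\mapsto\bar a\,\bd\bar b$, is surjective. Its kernel is isomorphic to $\Omega^4_X$ and has dimension $(d-1)^4$. Moreover,
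$$h_{B_2(A)}(t)=\frac{(1-t)^4-1+4t-4t^{d+1}+t^{2d}}{(1-t)^4}+\Bigl(\frac{t-t^d}{1-t}\Bigr)^4.$$
\end{corollary}

\begin{proof}
The map is the projection to $G^1/G^2$ followed by $\theta_1^{-1}$. Its kernel is $G^2\cong\Omega^3_X/\bd\Omega^2_X\cong\Omega^4_X$. The two summands are the terms $j=1,2$ in Corollary \ref{series}.
\end{proof}

\begin{remark}
The introduction of \cite{BB} lists $P=x^2y$, for $n=2,3$, as an exception to the isomorphism. By Theorem \ref{main} it is not one, although the two sides differ from their generic values. For $n=2$ both are $\C[x,y]/(x^2,xy)$, shifted by $2$. Some hypothesis on $P$ is needed: for $n=2$ and $P=[x,y]$ we have $B_2(A)=0$, while $X=\C^2$.
\end{remark}

We end with the examples concerning the bound on $s$. In both, all generators have degree $1$, and $J_0$ contains no nonzero constant form.

\begin{example}
Let $1\le c\le n-2$ and $P=x_1^2+\dots+x_c^2+[x_{c+1},x_{c+2}]$. Then $s=c-1$ and $p=f+\bd x_{c+1}\bd x_{c+2}$. Put $\nu=\bd x_1\cdots\bd x_c$. Applying $\iota_E$ to $\bd f\,\nu=0$ gives $2f\nu=\bd f\,\iota_E\nu$. Hence
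$$\gamma=\bd x_1\cdots\bd x_{c+2}=p\nu-\tfrac12\bd p\,\iota_E\nu\in J.$$
Let $n\ge4$. If $s=2\lfloor n/2\rfloor-3$, then $\gamma$ is even, and $A/M_3(A)$ is smaller than $\Omega_X^{\ev}$ by Corollary \ref{M3}. If $s=2\lfloor n/2\rfloor-4$, then $\gamma$ is odd and $\bd(x_{c+3}\gamma)$ is a nonzero constant form in $N$. By Lemma \ref{theta}, $B_2(A)$ is then smaller than $\Omega_X^{\od}/\bd\Omega_X^{\ev}$.
\end{example}

\begin{example}
In $\C\langle w,x,y,z\rangle$ take
$$P_1=x^2-w^2+[y,z],\qquad P_2=y^2-w^2+[z,x],\qquad P_3=z^2-w^2+[x,y].$$
Then $X$ is a reduced union of eight lines, and $s=1$. Put $a_1=[w,x]$ and $\beta_1=\frac14(w\,\bd x-x\,\bd w)$. Define $a_2,a_3,\beta_2,\beta_3$ by permuting $x,y,z$ cyclically. We have
$$P_1a_1=[x^2w,x]-[w,w^2x]+[[y,z]w,x]-[[y,z],x]w,$$
so $\sum P_ia_i\in I\cap L_2$ by the Jacobi identity. Since $\bd(f_1\beta_1)=f_1\,\bd w\,\bd x$ and $\bd\beta_1=\frac12\bd w\,\bd x$, the space $N$ contains
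$$\varphi\Bigl(\sum_iP_ia_i\Bigr)-\bd\Bigl(\sum_ip_i\beta_i\Bigr)=\tfrac32\,\bd w\,\bd x\,\bd y\,\bd z.$$
Thus $\theta_2$ is not injective. The same holds after adjoining a fifth generator. So for $n=4,5$ the bound $s\ge2$ is optimal for the description of $B_2(A)$ alone. The example also shows that genericity in Theorem \ref{generic}(1) cannot be replaced by smoothness of $X$ outside the origin.
\end{example}

One borderline case remains undecided. When $s=2\lfloor n/2\rfloor-3$, the description of $B_2(A)$ holds if $H=0$, by Proposition \ref{plusone}. We do not know whether it can fail at this value of $s$ when $n\ge6$, or when $r\le2$.

\appendix

\section{Comparison with Computational Results}

The table lists the first coefficients of the two series in Corollary \ref{series}. Every entry agrees with the MAGMA data in \cite[Appendix A]{BB} for $P=x_1^d+\dots+x_n^d$. For $B_2$ the agreement is predicted by Theorem \ref{main}. For $B_3$ it shows that these particular relations attain the bound of Theorem \ref{B3} in the listed degrees. No proof above relies on these data.

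\begin{center}
\begin{tabular}{|c|c|c||c|c|c|c|c|}\hline
 & $n$ & $d$ & $l=2$ & $3$ & $4$ & $5$ & $6$\\ \hline\hline
$B_2$ & 4 & 2 & 6 & 16 & 31 & 48 & 70\\ \hline
$B_2$ & 4 & 3 & 6 & 20 & 42 & 72 & \\ \hline
$B_3$ & 2 & 2 & 0 & 2 & 0 & 0 & 0\\ \hline
$B_3$ & 3 & 2 & 0 & 8 & 15 & 16 & 20\\ \hline
$B_3$ & 3 & 3 & 0 & 8 & 24 & 39 & 45\\ \hline
$B_3$ & 4 & 2 & 0 & 20 & 64 & 124 & \\ \hline
$B_3$ & 4 & 3 & 0 & 20 & 80 & 188 & \\ \hline
\end{tabular}
\end{center}

\end{document}
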